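# Tubes and membranes: a short proof of the bordism classification of unoriented surface-links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carter, Kamada, Saito and Satoh computed the bordism group of unoriented $n$-component surface-links in $\mathbb R^4$ by a calculus of surface diagrams. We give a short proof that uses no diagrams and no homotopy groups. We replace the last component by a thin tube around curves on the other components. The invariants are exactly the obstructions to doing this and then removing the curves by surgery.

## 1. Introduction

An *$n$-component surface-link* is a disjoint union $F=F_1\cup\dots\cup F_n$ of closed surfaces in $\mathbb R^4$. Each $F_i$ may be non-orientable, disconnected or empty. Links $F$ and $G$ are *bordant* if there are disjoint compact 3-manifolds $W_1,\dots,W_n$, properly embedded in $\mathbb R^4\times[0,1]$, with $\partial W_i=F_i\times 0\cup G_i\times 1$. Bordism classes form an abelian group $UL_{4,n}$ under split union, with inverse the mirror image. We work smoothly and round corners without comment. The locally flat PL theory is the same, by standard smoothing theory (see [12]).

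**Theorem** (Carter–Kamada–Saito–Satoh [1]). *For every $n$,*
$$UL_{4,n}\;\cong\;\mathbb Z^{\,n}\oplus\mathbb Z_4^{\,n(n-1)/2}\oplus\mathbb Z_2^{\,n(n-1)(n-2)/3}.$$

**Previous work.** Sanderson [9] computed the oriented analogue using the Hilton–Milnor theorem, and a geometric proof of his result is in [2]. Hellsten [6] recently extended the case $n=1$ of the theorem to all orientable 4-manifolds.

For general $n$, the only proof I know of is the original one. It checks invariance under the Roseman moves, and it settles $n=1$ using Kamada's unknotting theorem [7] and Whitney's congruence. Four local deformations and a five-case analysis of triple points then split off links called necklaces. Finally, a list of relations among necklaces gives a normal form.

**What is new.** The theorem is that of [1], and the contribution here is the proof, which needs none of the steps just listed. It shows directly that a link with vanishing invariants bounds, by removing one component at a time. Each kind of invariant is used once:

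- The normal Euler number lets us turn $F_n$ into a tube around curves on the other components.
- The triple linking numbers let us span these curves by membranes.
- The double linking numbers let us do surgery along the membranes, which removes the tube.

Tubes also supply the generators. No relations among generators have to be found.

The proof relies only on the textbook facts in §2. The function $q$ in §3 is the form of Guillou and Marin [5]. Describing triple linking numbers by intersections follows the oriented case [3, 9]. Lemmas 1 and 2 are known in substance, and we prove both. A different passage between links and nested submanifolds, by push-offs, is studied in [10].

The appendix, which the proof does not use, shows that our invariants are those of [1]. So we also recover the classification in the form given there.

## 2. Standard facts

Homology and cohomology have $\mathbb Z_2$ coefficients. "Dual" means Poincaré dual, and $\nu$ denotes a normal bundle. The empty surface counts as connected.

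**(A) Linking.** Let $x_k\in H^1(\mathbb R^4\setminus F_k)$ be the mod 2 linking number with $F_k$. If $F_k$ bounds a 3-manifold $V$ transverse to $F_i$, then $V\cap F_i$ is dual to $x_k|_{F_i}$. In a bordism, linking with $W_k$ extends $x_k$ over the complement of $W_k$. If every $F_k$ is connected, the $x_k$ span $H^1(\mathbb R^4\setminus F)$, by Alexander duality.

**(B) Hypersurfaces.** Let $X$ be a compact manifold and $x\in H^1(X)$. Any closed hypersurface of $\partial X$ dual to $x|_{\partial X}$ bounds a properly embedded hypersurface of $X$. Indeed, it is the transverse zero set of a section over $\partial X$ of the line bundle with $w_1=x$, and we extend this section generically.

**(C) Surgery.** Suppose a compact 3-manifold $Y\subset\mathbb R^4$ meets $F$ exactly in a compact surface $A\subset F_i\cap\partial Y$. *Surgery along $Y$* replaces $A$ by the closure of $\partial Y\setminus A$. The resulting link $G$ is bordant to $F$ by the *trace*
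$$F\times[0,\tfrac12]\;\cup\; Y\times\tfrac12\;\cup\; G\times[\tfrac12,1].$$
For example, surgery along 1-handles makes every $F_i$ connected.

**(D) Euler numbers.** Let $\xi$ be a plane bundle over a compact surface $S$, with $TS\oplus\xi$ oriented. The main example is the normal bundle of a surface immersed in $\mathbb R^4$. Let $\ell$ be a line field in $\xi|_{\partial S}$, and extend it over $S$ with finitely many singular points. Each of these has an index in $\frac12\mathbb Z$, the number of turns the line makes around it. The sum $e(\xi,\ell)$ of the indices is independent of the extension. For closed $S$ it is the Euler number $e(\xi)$.

1. Let $S$ be connected. If $e(\xi,\ell)=0$, then $\ell$ extends without singular points. If $S$ is closed and $e(\xi)=0$, then $\xi$ has a nowhere zero section.
2. We have $2e(\xi,\ell)\equiv w_1(\ell)[\partial S]\pmod 2$, since the line field is non-orientable around exactly the points of non-integer index.
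3. If $S$ is closed and $TS\oplus\xi$ is stably trivial, then $e(\xi)$ is even, since $w_2(\xi)=w_2(S)+w_1(S)^2=0$.

In particular, the normal Euler number $e(K)=e(\nu K)$ of a closed surface $K\subset\mathbb R^4$ is even. It is a bordism invariant, because the zeros of a generic normal field on a bordism form an oriented 1-manifold. The two standard projective planes $P_\pm\subset\mathbb R^4$ have $e(P_\pm)=\pm2$ (Whitney; see [8]).

## 3. The invariants

A *curve* is a closed 1-dimensional submanifold, not necessarily connected. Let $L$ be a curve on a closed surface $K\subset\mathbb R^4$. A *membrane* for $L$ is a compact surface $\Sigma$ immersed in $\mathbb R^4$, possibly non-orientable, such that:

- $\partial\Sigma=L$, and the inward direction $v$ of $\Sigma$ along $L$ is nowhere tangent to $K$;
- the interior of $\Sigma$ meets $K$ transversally, say in $m$ points.

Membranes exist by general position. The normal line of $L$ in $K$ gives a line field $\ell$ in $\nu\Sigma|_L$. Put
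$$q(\Sigma)=2e(\nu\Sigma,\ell)+2m\in\mathbb Z_4 .$$

**Lemma 1** (cf. [5, 11]). *Suppose $K\times0$ bounds a compact, properly embedded 3-manifold $W\subset\mathbb R^4\times[0,1]$, and $L\times0$ bounds a properly embedded surface $\Lambda\subset W$. Then $q(\Sigma)=0$ for every membrane $\Sigma$ for $L$.*

*Proof.* Let $\tau$ be the fifth coordinate. We may assume that $W$ and $\Lambda$ are products near $\tau=0$. Then $S=\Sigma\cup\Lambda$ is a closed surface immersed in $\mathbb R^5$. Extend $\ell$ over $\Lambda$ as the normal line of $\Lambda$ in $W$. We have
$$\nu S|_\Sigma=\nu\Sigma\oplus\langle\partial_\tau\rangle,\qquad \nu S|_\Lambda=\ell\oplus\nu W|_\Lambda ,$$
and going round the corner at $L$ turns $\partial_\tau$ into $v$. So $\nu S$ has a section $s$ that equals $\partial_\tau$ on $\Sigma$ and is a generic section of $\nu W$ on $\Lambda$. Let $z$ be its number of zeros.

Pushing $S$ slightly along $s$ gives a closed surface in $\mathbb R^4\times(0,1)$ that meets $W$ transversally in $m+z$ points. This surface is null-homologous, so $m+z$ is even.

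Choose a section $u$ of $\ell$ that is supported near the zeros of $s$ and is nonzero at each of them. Then $s+u$ never vanishes, so $\xi=\nu S/\langle s+u\rangle$ is a plane bundle extending $\nu\Sigma$. By (D3), $e(\xi)$ is even.

Over $\Lambda$, the image of $\ell$ in $\xi$ is a line field, singular only at the zeros of $s$. Near such a zero, $\xi\cong\nu W$, and the line field is spanned by $u\equiv-s$. Its index there is therefore $\pm1$. Hence $e(\xi)-e(\nu\Sigma,\ell)$ is a sum of $z$ terms $\pm1$. So $e(\nu\Sigma,\ell)$ is an integer congruent mod 2 to $z$, and thus to $m$. ∎

Given a link $F$ and $i\ne k$, choose a curve $L\subset F_i$ dual to $x_k|_{F_i}$. Choose a membrane $\Sigma$ for $L$, taking $K=F_i$. For $j\ne i$, define
$$e_k=\tfrac12e(F_k)\in\mathbb Z,\qquad d_{ik}=q(\Sigma)\in\mathbb Z_4,\qquad t_{jik}=x_j(L)=\langle x_jx_k,[F_i]\rangle\in\mathbb Z_2 .$$

These numbers depend only on the bordism class of $F$. For $e_k$ this was noted in (D). For $t_{jik}$ it holds because $x_j$ and $x_k$ extend over $W_i$.

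For $d_{ik}$, let $F$ and $G$ be bordant, possibly equal, with any choices of curves and of membranes $\Sigma_F,\Sigma_G$. Place $F$ and the mirror image of $G$, with their membranes, in disjoint balls. The union bounds some $W_1\cup\dots\cup W_n$. By (A) and (B), the union of the two curves bounds a surface in $W_i$. Reflection changes the sign of $q$, so Lemma 1 gives $q(\Sigma_F)-q(\Sigma_G)=0$.

All three invariants add under split union. We therefore have a homomorphism
$$\Phi:UL_{4,n}\longrightarrow\mathbb Z^{\,n}\oplus\mathbb Z_4^{\binom n2}\oplus\mathbb Z_2^{2\binom n3}$$
with coordinates
$$e_k\ \ (1\le k\le n),\qquad d_{ik}\ \ (i<k),\qquad t_{jik}\ \ (i,j<k,\ i\ne j).$$
Since $2\binom n3=n(n-1)(n-2)/3$, it remains to show that $\Phi$ is bijective.

## 4. $\Phi$ is surjective

For a curve $L$ on a surface $K\subset\mathbb R^4$, the *tube* $T(L)$ is the union of the normal circles of $K$, of a fixed small radius, over the points of $L$. It is a closed surface disjoint from $K$. The corresponding normal discs form a *solid tube*, which is bounded by $T(L)$ and meets $K$ transversally in $L$. By (A), linking with $T(L)$ restricts on $K$ to the class dual to $L$.

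In the following links, all components not mentioned are empty. Any invariant involving an empty component is zero.

**(a)** Take $F_k=P_+$. Then $e_k=1$, and all other coordinates vanish.

**(b)** For $i<k$, take $F_i=P_+$ and $F_k=T(L)$, where $L\subset P_+$ is a one-sided circle. By (D2), $d_{ik}$ is odd, so it generates $\mathbb Z_4$. The other $d$-coordinates and all $t$-coordinates vanish.

**(c)** For distinct $i,j<k$, let $F_i$ be a torus with circles $a,b$ crossing once. Take $F_j=T(a)$ of radius $2\varepsilon$ and $F_k=T(b)$ of radius $\varepsilon$. Then $t_{jik}=a\cdot b=1$. The solid tube bounded by $F_k$ misses $F_j$, so $t_{ijk}=0$. All other $t$-coordinates vanish.

To realize any given value of $\Phi$, use (c) to obtain the $t$-coordinates, then (b) to correct the $d$-coordinates, and then (a) to correct the $e$-coordinates.

## 5. $\Phi$ is injective

**Lemma 2** (cf. [4, 6]). *A closed connected surface $K\subset\mathbb R^4$ with $e(K)=0$ bounds a compact 3-manifold in $\mathbb R^4$.*

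*Proof.* Let $N$ be a tubular neighbourhood of $K$ in $S^4=\mathbb R^4\cup\infty$, and let $x$ be the linking class of $K$. By (D1), the circle bundle $p:\partial N\to K$ has a section $\sigma$. Both $x|_{\partial N}$ and the class dual to $\sigma(K)$ take the value 1 on a fibre. So they differ by $p^*\alpha$ for some $\alpha\in H^1(K)$.

Choose a curve $A\subset K$ dual to $\alpha$, and orient it. A direction of crossing $A$ then locally orients $K$, and hence $\nu K$. Give $\sigma$ one full positive turn as it crosses a thin neighbourhood of $A$ in that direction. Reversing the direction also reverses the sense of turning, so this is well defined even where $A$ is one-sided.

The new section is homologous to $\sigma(K)+p^{-1}(A)$, so it is dual to $x|_{\partial N}$. By (B), it bounds a 3-manifold in $S^4\setminus\operatorname{int}N$, which we may take to miss $\infty$. Extend this manifold radially in $N$ to $K$. ∎

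Now suppose $\Phi(F)=0$. By (C), assume that every $F_i$ is connected. Put $F'=F_1\cup\dots\cup F_{n-1}$. We show that $F$ is bordant to $F'$, with empty $n$-th component. The invariants of $F'$ are among those of $F$, so induction from the trivial case $n=0$ then shows that $F$ is null-bordant.

**Step 1. Since $e_n=0$, we can replace $F_n$ by a tube.** By Lemma 2, $F_n$ bounds a 3-manifold $V$, which we take transverse to $F'$. Put $L=V\cap F'$ and $L_i=V\cap F_i$ for $i<n$. By (A), $L_i$ is dual to $x_n|_{F_i}$.

A suitable tubular neighbourhood of $F'$ meets $V$ in the solid tube over $L$. Surgery along the rest of $V$ replaces $F_n$ by $T(L)$. So $F$ is bordant to $F'\cup T(L)$.

In Steps 2 and 3, ignore the $n$-th component and fix $i<n$ with $L_i\neq\emptyset$.

**Step 2. Since the $t_{jin}$ vanish, $L_i$ has a connected embedded membrane $\Sigma$ with $\Sigma\cap F'=L_i$.** Let $X$ be the complement of an open tubular neighbourhood of $F'$. Push $L_i$ along a normal field $v$ of $F_i$ to a curve $L_i^+\subset\partial X$. For $j<n$ with $j\ne i$, we have $x_j(L_i^+)=t_{jin}=0$. A full twist of $v$ adds a meridian of $F_i$ to $L_i^+$, so we can also arrange $x_i(L_i^+)=0$.

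By (A), $L_i^+$ is null-homologous in $X$. It therefore bounds a map of a compact surface into $X$. By general position, this is an immersion with isolated interior double points. Near each double point, replace the two crossing discs by an annulus spanning their boundary Hopf link. Join the components of the surface by 1-handles in $X$. Adding the collar from $L_i^+$ to $L_i$ gives $\Sigma$.

**Step 3. Since $d_{in}=0$, we can do surgery along $\Sigma$.** Here $m=0$, so $d_{in}=0$ says that $e(\nu\Sigma,\ell)$ is an even integer. Connected sum of $\Sigma$ with a small copy of $P_\pm$ changes this integer by $\pm2$, so we can make it zero. By (D1), $\ell$ now extends to a line field in $\nu\Sigma$.

Thicken $\Sigma$ along this line field to an interval bundle $Y\subset\mathbb R^4$ that meets $F'$ exactly in a neighbourhood of $L_i$ in $F_i$. In the trace of surgery along $Y$, the curve $L_i\times0$ bounds the surface
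$$L_i\times[0,\tfrac12]\;\cup\;\Sigma\times\tfrac12 .$$
Follow the trace by its reverse. The result is a bordism from $F'$ to itself which is a product on every component except the $i$-th, and in which $L_i\times0$ bounds a properly embedded surface.

**Step 4. The tube bounds.** Stack these bordisms, one for each $i$ with $L_i\ne\emptyset$, to obtain a bordism $W$ from $F'$ to itself. Extend the $i$-th surface down to level 0 as a product. This is possible because the earlier layers are products on $F_i$. The surfaces lie in different $W_i$, so their union is a properly embedded surface $\Lambda\subset W$ with $\partial\Lambda=L\times0$.

The small normal circles of $W$ over the points of $\Lambda$ form a 3-manifold $T(\Lambda)$, disjoint from $W$, with boundary $T(L)\times0$. Thus $W\cup T(\Lambda)$ is a bordism from $F'\cup T(L)$ to $F'$. This proves that $\Phi$ is injective, and the theorem follows. ∎

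## Appendix. Agreement with the diagrammatic invariants

Take a generic projection $\pi:\mathbb R^4\to\mathbb R^3$ of $F$. A triple point has *type* $(j,i,k)$ if its top, middle and bottom sheets lie in $F_j$, $F_i$ and $F_k$. In [1], the triple linking number $t(F_j,F_i,F_k)$ is the number of these points mod 2.

Let $C$ be the union of the double curves along which $F_i$ lies above $F_k$, oriented arbitrarily. Take a thin band with core $C$ that runs in two opposite quadrants between the sheets. Let $C'$ be its boundary, oriented parallel to $C$. In [1], the double linking number $d(F_i,F_k)$ is $\operatorname{lk}(C,C')$ mod 4.

**Proposition.** *We have $t_{jik}=t(F_j,F_i,F_k)$ and $d_{ik}=\pm d(F_i,F_k)$, where the sign depends only on orientation conventions.*

*Proof.* The upward rays from $F_k$ form a locally finite chain with boundary $F_k$. So the immersed curve $\widetilde C\subset F_i$ of points lying above $F_k$ is dual to $x_k|_{F_i}$. Likewise, the curve of points of $F_i$ lying below $F_j$ is dual to $x_j|_{F_i}$. These curves cross once for each triple point of type $(j,i,k)$, which proves the first claim.

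The curve $C=\pi(\widetilde C)$ crosses itself at the triple points of types $(i,k,k)$ and $(i,i,k)$. At such a vertex, both branches lie in one sheet, and each branch has one strand of $C'$ on either side of that sheet. Compute $\operatorname{lk}(C,C')$ by counting crossings of $C'$ over $C$ in a planar diagram that views each of these sheets face on. Each vertex contributes $1-1=0$. Remove the vertices as follows.

- At a vertex of type $(i,k,k)$, flatten the bands into the sheet of $F_i$ and smooth the crossing, respecting orientations. The contribution remains 0.
- At a vertex of type $(i,i,k)$, move one branch within its own sheet of $F_i$, carrying its band, so that it passes over the other. The contribution becomes $\pm2$.

Let $m$ be the number of vertices of the second type. We obtain a curve $L\subset F_i$, homologous to $\widetilde C$ and embedded by $\pi$, and a band $B$ along $\pi L$ with
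$$\operatorname{lk}(\pi L,\partial B)\equiv\operatorname{lk}(C,C')+2m\pmod 4 .$$
After turning $B$ through its quadrants, we may assume that it is the projection of a neighbourhood of $L$ in $F_i$.

Let $\Sigma$ be the upward cylinder on $L$, capped high above $F$ by an oriented Seifert surface for $\pi L$. Its interior meets $F_i$ once for each triple point of type $(i,i,k)$, so in $m$ points. The normal in $\mathbb R^3$ to the Seifert surface, continued down the cylinder, is a nowhere zero section of $\nu\Sigma$. Relative to this section, $\ell$ makes $\operatorname{lk}(\pi L,\partial B)$ half-turns in total. Hence
$$d_{ik}=\pm\operatorname{lk}(\pi L,\partial B)+2m=\pm\operatorname{lk}(C,C')\quad\text{in }\mathbb Z_4 .\qquad∎$$

Thus the normal Euler numbers, double linking numbers and triple linking numbers of [1] are bordism invariants, and together they classify surface-links up to unoriented bordism.
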